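\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sbar}{\overline{\mathbb{S}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
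\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We show that the $p$-completed classifying space of a compact Lie group can be recovered from its spherical cochains, regarded as an augmented $\E_\infty$-ring. The same holds for every connected $p$-complete space which maps to $BU(n)^\wedge_p$ with homologically finite fiber. This extends Yuan's $p$-adic model beyond finite complexes, to spaces whose spherical cochains do not reduce to their mod $p$ cochains. The main input is an affineness theorem: if $G$ is a compact Lie group whose components form a $p$-group, then homotopy fixed points embed finite $p$-complete spectra with $G$-action fully faithfully in modules over $\bS^{BG}$.

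For a finite group $G$ we compute the whole space of $\E_\infty$-ring maps from $\bS^{BG}$ to the sphere, in terms of the Weyl groups of the $p$-subgroups of $G$. The case $G=C_p$ answers a question of Yuan.
\end{abstract}

\title{Recovering classifying spaces from their spherical cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cochains on a space $X$ with values in an $\E_\infty$-ring form an $\E_\infty$-ring again, and one can ask how much of $X$ this ring remembers. Fix a prime $p$. With coefficients in a field, the answer is a theorem of Mandell.

\begin{thm}[Mandell \cite{Mandell}]\label{thm:mandell}
Let $X$ be a connected nilpotent $p$-complete space of finite type. Then evaluation gives an equivalence $X\simeq \Map_{\CAlg_{\Fbar}}(\Fbar^X,\Fbar)$. With $\F_p$ in place of $\Fbar$, the mapping space is the free loop space $\cL X$.
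\end{thm}

Write $\bS$ for the $p$-complete sphere and $\Sbar$ for the spherical Witt vectors of $\Fbar$. Yuan's models for spaces rest on the following lift of Mandell's theorem, which he then descends to $\bS$ using a coherent Frobenius action.

\begin{thm}[Yuan {\cite[\S7.1]{Yuan}}, following Mandell]\label{thm:yuan}
Let $X$ be a simply connected $p$-complete space with finite total mod $p$ homology. Then evaluation gives an equivalence $X\simeq \Map_{\CAlg_{\Sbar}}(\Sbar^X,\Sbar)$.
\end{thm}

It is natural to ask what happens for infinite complexes.

\begin{warn}
The proof of Theorem \ref{thm:yuan} is by deformation theory, starting from the equivalence $\F_p\otimes\bS^X\simeq\F_p^X$. This equivalence fails for the first infinite complex one meets. By the Segal conjecture, $\bS^{BC_p}\simeq \bS\oplus\bS[BC_p]$ is connective, so none of the reduced cohomology of $BC_p$ appears in its mod $p$ reduction. Nor is its Frobenius an endomorphism \cite[\S7.4]{Yuan}. One step further, nothing is left: the cochains on $K(\Z/p,2)$ are just $\bS$ \cite{Lee}. So Theorem \ref{thm:yuan} cannot extend to all spaces of finite type.
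\end{warn}

In \cite[\S7.4]{Yuan}, Yuan asks whether $BC_p$ can nevertheless be recovered from $\bS^{BC_p}$, and what the space of $\E_\infty$-ring maps $\bS^{BC_p}\to\bS$ is.

\subsection{Summary of results}
We show that classifying spaces can be recovered, although the reason is not deformation theory. Informally, our results are as follows.
\begin{itemize}
\item[A.] (Affineness.) If $G$ is a compact Lie group and $\pi_0G$ is a $p$-group, then a finite spectrum with $G$-action is determined by its homotopy fixed points, as a module over $\bS^{BG}$.
\item[B.] (Model.) Spherical cochains give a fully faithful model for a class of pointed $p$-complete spaces which includes the finite ones, the classifying spaces of all compact Lie groups and $p$-compact groups, and Borel constructions on finite complexes.
\item[C.] (Finite groups.) For $G$ finite, all ring maps from $\bS^{BG}$ to $\Sbar$ come from taking fixed points of $p$-subgroups.
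\end{itemize}
The next three subsections give precise statements.

\subsection{Affineness}
All spectra and tensor products are $p$-complete, and $DY=\hom(Y,\bS)$. We regard $\bS$ as an $\bS^{BG}$-module by evaluation at the base point.

\begin{thmA}[Affineness]
Let $G$ be a compact Lie group such that $\pi_0G$ is a $p$-group, and let $Y$ be any spectrum with $G$-action. Then the natural map
\[
Y^{hG}\otimes_{\bS^{BG}}\bS\longrightarrow Y
\]
becomes an equivalence after applying $D$. Consequently, if $Y'$ is a spectrum with $G$-action whose underlying spectrum is finite, then
\[
\hom(Y,Y')^{hG}\longrightarrow \hom_{\bS^{BG}}(Y^{hG},Y'^{hG})
\]
is an equivalence. In particular, $\End_{\bS^{BG}}(\bS)\simeq\bS[G]$.
\end{thmA}

\begin{rmk}
The first map need not be an equivalence, or even a homology equivalence. For $G=C_p$ and $Y=\bS^G$, its source is connective with $\pi_0\cong\Z_p$, while its target has $\pi_0\cong\Z_p^p$. So the Eilenberg--Moore theorem fails over the sphere. Theorem A says that the failure cannot be detected by mapping to the sphere.
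\end{rmk}

The proof turns on one ring,
\[
Q=\bS^{tG}\otimes_{\bS^{BG}}\bS,
\]
which measures the difference between homotopy fixed points and a functor that preserves colimits. The transfer for $G$ becomes null in $Q$. We show that the dual of this transfer is split injective, and deduce that there are no nonzero maps from $Q$ to any sphere.

\subsection{A model for normalizable spaces}
The following terminology is adapted from \cite{BGS}.

\begin{defn}
A connected space $X$ is \emph{normalizable} if it is $p$-complete and admits, for some $n\geq0$, a map $X\to BU(n)^\wedge_p$ whose fiber has finite total mod $p$ homology.
\end{defn}

\begin{exm}
The spaces of Theorem \ref{thm:yuan} are normalizable, with $n=0$. So is $BG^\wedge_p$ for every compact Lie group $G$, by choosing an embedding $G\subset U(n)$. More generally, so is $(K_{hG})^\wedge_p$ for a finite $G$-complex $K$, whenever $K_{hG}$ is connected and $p$-good. The classifying space of any $p$-compact group is normalizable by \cite{AGMV,AG}.
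\end{exm}

\begin{thmB}[Model]
If $X$ is normalizable, then evaluation
\[
X\longrightarrow\Map_{\CAlg_{\Sbar}}(\Sbar^X,\Sbar)
\]
is an equivalence onto a path component. Hence $X\mapsto\Sbar^X$ is a fully faithful contravariant functor from pointed normalizable spaces to augmented $\E_\infty$-algebras over $\Sbar$.
\end{thmB}

\subsection{All ring maps for a finite group}
In contrast to Theorem \ref{thm:yuan}, there can be other components. For instance, the Segal conjecture gives a ring map $\bS^{BC_p}\to\bS^{tC_p}\simeq\bS$ which does not come from a point of $BC_p$. For finite groups we find all of them. Write $W_GP=N_G(P)/P$.

\begin{thmC}[Finite Groups]
Let $G$ be a finite group. There are equivalences
\[
\Map_{\CAlg}(\bS^{BG},\Sbar)\simeq\coprod_{(P)}(BW_GP)^\wedge_p,
\qquad
\Map_{\CAlg}(\bS^{BG},\bS)\simeq\coprod_{(P)}\cL\big((BW_GP)^\wedge_p\big),
\]
where $P$ ranges over the conjugacy classes of $p$-subgroups of $G$. On $\pi_0$, the maps indexed by $P$ send a finite $G$-set $T$ to $|T^P|$.
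\end{thmC}

In particular, the answer to Yuan's question is
\[
\Map_{\CAlg}(\bS^{BC_p},\bS)\simeq \cL BC_p\sqcup *.
\]
We deduce that for finite groups the $\E_\infty$-ring $\bS^{BG}$ determines $BG^\wedge_p$ even without an augmentation (Corollary \ref{cor:rigid}). We also show that the components with $P\neq1$ disappear over the integral sphere (Corollary \ref{cor:integral}).

Our results are less complete for groups of positive dimension. There we do not determine the other components, and so we do not show that the augmentation in Theorem B can be dropped.

\subsection{Relationship to other work}
There are several ways to avoid the finiteness hypothesis of Theorem \ref{thm:yuan} by changing the invariant. Bachmann and Burklund \cite{BB} and Riedel \cite{Riedel} use coalgebras of chains, and Nikolaus \cite{Nik} constructs the Frobenius action on spherical coalgebras. Antieau \cite{Antieau} treats spaces of finite type using synthetic cochains, which retain a filtration, and also comments on Yuan's questions. Burklund and Subramanian \cite{BS} extend Theorem \ref{thm:yuan} to other connective coefficient rings, for finite spaces. Here we keep the ordinary ring $\bS^X$, with no filtration or topology. The Segal conjecture has been used to compute maps between spherical group rings in \cite{CNY}.

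Analogs of Theorem A are known over other rings. See Dwyer, Greenlees and Iyengar \cite{DGI} for $\F_p$, Rognes \cite{Rognes} for the Galois-theoretic form, and Mathew, Naumann and Noel \cite{MNN} for unipotence over complex oriented rings. Over the sphere, the equivalence $\End_{\bS^X}(\bS)\simeq\bS[\Omega X]$ is known for simply connected finite complexes \cite{BM}. These results rely on an Eilenberg--Moore theorem, which is not available here.

Our only deep inputs are Mandell's theorem and Carlsson's theorem for finite groups. The approximation of a torus normalizer by finite subgroups in \S\ref{sec:transfer} goes back to Feshbach \cite{Feshbach}, and the tower in Lemma \ref{lem:unipotent} to Dwyer \cite{Dwyer}. Spectra with trivial dual are the acyclics for the Brown--Comenetz dual of the sphere, and have been studied in \cite{Ravenel,HP}.

\subsection{Organization}
In \S\ref{sec:prelim} we recall norm maps and the Segal conjecture. In \S\ref{sec:transfer} we split the dual of the transfer, and in \S\ref{sec:affine} we deduce Theorem A. In \S\ref{sec:model} we describe spaces of ring maps in terms of lax monoidal functors and prove Theorem B. In \S\ref{sec:finite} we prove Theorem C; this does not use \S\ref{sec:transfer} or \S\ref{sec:affine}.

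\subsection{Notation and conventions}
\begin{itemize}
\item $\Sp$ is the $\infty$-category of $p$-complete spectra and $\CAlg=\CAlg(\Sp)$. Tensor products and colimits are $p$-completed, and $\hom$ denotes a mapping spectrum. A spectrum is \emph{finite} if it lies in the thick subcategory generated by $\bS$.
\item $\bS[X]$ is the $p$-completion of $\Sigma^\infty_+X$, and $\bS^X=D\bS[X]$. We write $\Sp^{BG}=\Fun(BG,\Sp)$.
\item $X^\wedge_p$ is the Bousfield--Kan completion \cite{BK}, and $X$ is \emph{$p$-complete} if $X\simeq X^\wedge_p$.
\item $\kappa$ denotes $\F_p$ or $\Fbar$, and $k$ denotes its spherical Witt vectors, $\bS$ or $\Sbar$. Thus $k\otimes\F_p\simeq\kappa$.
\end{itemize}

\section{Cohomotopy equivalences and norms}\label{sec:prelim}

In \S\ref{sub:negligible} we introduce the spectra which the sphere cannot detect, and give a criterion for a ring to be one. In \S\ref{sub:norms} and \S\ref{sub:segal} we state the facts about norms and the Segal conjecture that we use.

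\subsection{Negligible spectra}\label{sub:negligible}

\begin{defn}
A spectrum $Z$ is \emph{negligible} if $DZ\simeq0$. A map is a \emph{cohomotopy equivalence} if its cofiber is negligible. A spectrum $Y$ is \emph{local} if $\hom(Z,Y)\simeq0$ for every negligible $Z$.
\end{defn}

Negligible spectra are closed under shifts, colimits, retracts and tensoring with arbitrary spectra. So cohomotopy equivalences are closed under colimits and tensor products, and hence under relative tensor products. Every module over a negligible ring is negligible. Local spectra are closed under shifts, limits and retracts, and every spectrum of the form $DY$ is local.

\begin{lem}\label{lem:witt}
The spectrum $k$ is local. If $DY$ is bounded below and of finite type over $\Z_p$, then $k\otimes DY\to\hom(Y,k)$ is an equivalence.
\end{lem}

\begin{proof}
A bounded below spectrum $E$ of finite type satisfies $E\otimes\prod_{\mathbb N}\bS\simeq\prod_{\mathbb N}E$. Taking $E=\F_p$ shows that $\prod_{\mathbb N}\bS$ is a completed sum of infinitely many copies of $\bS$. So $k$, which is a completed sum of countably many copies, is a retract of it. Both claims hold with $\prod_{\mathbb N}\bS$ in place of $k$, and they pass to retracts.
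\end{proof}

\begin{defn}
A map $\theta\colon W\to\bS$ is \emph{dually split} if $D\theta\colon\bS\to DW$ admits a retraction.
\end{defn}

If a composite $W'\to W\to\bS$ is dually split, then so is $W\to\bS$.

\begin{lem}\label{lem:ring}
Let $Q$ be a ring spectrum, and suppose that $W\xrightarrow{\theta}\bS\to Q$ is null for some dually split $\theta$. Then $Q$ is negligible.
\end{lem}

\begin{proof}
Let $e\colon DQ\to\bS$ be dual to the unit. Since $D\theta\circ e$ is null and $D\theta$ has a retraction, $e$ is null. The identity of $DQ$ factors as
\[
DQ\longrightarrow D(Q\otimes Q)\simeq\hom(Q,DQ)\xrightarrow{\ e_*\ }\hom(Q,\bS),
\]
where the first map is dual to the multiplication. So $DQ\simeq0$.
\end{proof}

\subsection{Norms}\label{sub:norms}

\begin{rec}[\cite{Klein}, {\cite[\S I.4]{NS}}, \cite{GM}]\label{rec:norm}
Let $G$ be a compact Lie group with adjoint representation $\mathfrak g$. For $Y\in\Sp^{BG}$ there is a natural cofiber sequence
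\[
Y^{cG}:=(S^{\mathfrak g}\otimes Y)_{hG}\longrightarrow Y^{hG}\longrightarrow Y^{tG}.
\]
The first map is the \emph{norm}. It is an equivalence for $Y=\bS[G]$. The second is a transformation of lax symmetric monoidal functors. The local system $S^{\mathfrak g}$ is the dualizing spectrum of $BG$, and it and the norm are natural in the space $BG$.

The norm has a universal property. Any natural transformation from a colimit preserving functor $\Sp^{BG}\to\Sp$ to $(-)^{hG}$ factors uniquely through it. More generally, let $\Psi$ be an exact functor. A colimit preserving functor over $\Psi$ which agrees with $\Psi$ on $\bS[G]$ is terminal among colimit preserving functors over $\Psi$.
\end{rec}

\begin{lem}\label{lem:change}
Let $H\subset G$ be a closed subgroup and let $Y\in\Sp^{BG}$. The natural equivalence $Y^{hH}\simeq(Y\otimes\bS^{G/H})^{hG}$ lifts to a natural equivalence $Y^{cH}\simeq(Y\otimes\bS^{G/H})^{cG}$. In particular, restriction $Y^{hG}\to Y^{hH}$ lifts to a map $Y^{cG}\to Y^{cH}$.
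\end{lem}

\begin{proof}
Both sides preserve colimits in $Y$ and map to $Y^{hH}$. Both maps are equivalences for $Y=\bS[G]$. Indeed, $G$ is a finite free $H$-complex, and $\bS[G]\otimes\bS^{G/H}$ lies in the thick subcategory generated by $\bS[G]$. Now apply the universal property.
\end{proof}

\begin{defn}
The \emph{transfer} of $G$ is the composite $\theta_G\colon\bS^{cG}\to\bS^{BG}\to\bS$ of the norm with evaluation at the base point.
\end{defn}

\subsection{The Segal conjecture}\label{sub:segal}
For a finite group $H$, let $\Fin_H$ be the category of finite $H$-sets. Let $\K(H)$ be the $p$-completed group completion of $(\Fin_H^\simeq,\sqcup)$. This is an $\E_\infty$-ring under the Cartesian product, and the Barratt--Priddy--Quillen theorem gives
\[
\K(H)\simeq\bigoplus_{(K)}\bS[BW_HK],
\]
with one summand for each conjugacy class of subgroups. A finite $H$-set gives a map $BH\to\Fin^\simeq\to\Omega^\infty\bS$. This defines a ring map $\K(H)\to\bS^{BH}$, natural in $H$, whose restriction to the summand $K=1$ is the norm. We use the Segal conjecture in its $p$-adic form.

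\begin{thm}[Carlsson \cite{Carlsson}; see also \cite{MM}]\label{thm:segal}
The map $\K(H)\to\bS^{BH}$ restricts to an equivalence on the sum of those summands for which $K$ is a $p$-group. As a ring map, it inverts the idempotent in $\pi_0\K(H)$ whose number of $K$-fixed points is $1$ if $K$ is a $p$-group and $0$ otherwise.
\end{thm}

\begin{cor}\label{cor:segal}
For a finite group $H$, the spectrum $\bS[BH]$ is local and $\theta_H$ is dually split.
\end{cor}

\begin{proof}
The spectrum $\bS[BH]$ is a retract of $D\bS[BH]$. The map $\theta_H$ is induced by the functor $BH\to\Fin^\simeq$ classifying the free orbit. So $D\theta_H\in\pi_0\bS^{BH}$ is the class of the free orbit, which is the base point of the summand $\bS[BH]$. Projecting to this summand and then to $\bS$ gives a retraction.
\end{proof}

\section{Splitting the transfer}\label{sec:transfer}

In this section we extend both parts of Corollary \ref{cor:segal} to compact Lie groups. Locality follows in \S\ref{sub:approx} by approximation with finite subgroups. The splitting is more delicate, because the transfer of a finite subgroup carries less information than the transfer of the whole group. We construct it for tori in \S\ref{sub:tori}, equivariantly for automorphisms, and then pass to unitary groups in \S\ref{sub:unitary}.

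\subsection{Approximation by finite subgroups}\label{sub:approx}
Let $N$ be a compact Lie group whose identity component is a torus $T$, and let $m=|\pi_0N|$. The group $H^2(\pi_0N;T)$ is killed by $m$, so there is a finite subgroup $N_0$ which surjects onto $\pi_0N$ and meets $T$ in $T[m]$. Put $N_j=N_0\cdot T[mp^j]$.

\begin{lem}\label{lem:approx}
For bounded below $Y\in\Sp^{BN}$, the natural maps $Y^{hN}\to\lim_jY^{hN_j}$ and $Y^{cN}\to\lim_jY_{hN_j}$ are equivalences.
\end{lem}

\begin{proof}
The map $N/N_j\to N/N_{j+1}$ can be identified with multiplication by $p$ on $T$, which is zero on reduced mod $p$ homology. So $\colim_j\bS[N/N_j]\simeq\bS$, and the first claim follows.

By Lemma \ref{lem:change}, the cofiber of $Y^{cN}\to Y_{hN_j}$ is $Z_j=(Y\otimes C_j)^{cN}$, where $C_j$ is the cofiber of $\bS\to\bS^{N/N_j}$. The spectra $Y\otimes C_j$ are uniformly bounded below, and their transition maps vanish on mod $p$ homology. By the homotopy orbit spectral sequence, each tower $\{H_i(Z_j;\F_p)\}_j$ is pro-zero. For fixed $i$ there is an $r$, independent of $j$, such that $\pi_i(Z_j/p)=\pi_i(Z_j\otimes\tau_{\leq r}(\bS/p))$. Since $\tau_{\leq r}(\bS/p)$ is a finite extension of shifts of $\F_p$, the tower $\{\pi_i(Z_j/p)\}_j$ is also pro-zero. So $\lim_jZ_j\simeq0$.
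\end{proof}

\begin{prop}\label{prop:local}
For every compact Lie group $G$, the spectrum $\bS[BG]$ is local.
\end{prop}

\begin{proof}
Let $N$ be the normalizer of a maximal torus, with Lie algebra $\mathfrak t$. Since $\chi(G/N)=1$, the Becker--Gottlieb transfer \cite{BeG} makes $\bS[BG]$ a retract of $\bS[BN]$. By Lemma \ref{lem:approx},
\[
\bS[BN]\simeq(S^{-\mathfrak t})^{cN}\simeq\lim_j\,(S^{-\mathfrak t})_{hN_j}.
\]
The object $S^{-\mathfrak t}\in\Sp^{BN_j}$ is the dual of a finite $N_j$-complex, so it lies in the thick subcategory generated by the self-dual objects $\bS[N_j/H]$. Hence $(S^{-\mathfrak t})_{hN_j}$ lies in the thick subcategory generated by the $\bS[BH]$ for $H\subset N_j$. These are local by Corollary \ref{cor:segal}.
\end{proof}

\subsection{Tori}\label{sub:tori}
Let $T$ be a torus of rank $n$. By naturality, $\Aut(T)$ acts on the maps $\bS^{cT}\to\bS^{BT}\to\bS$, with trivial action on $\bS$.

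\begin{lem}\label{lem:retract}
The norm $\bS^{cT}\to\bS^{BT}$ has an $\Aut(T)$-equivariant retraction $r$.
\end{lem}

\begin{proof}
Let $T_j=T[p^j]$ for $j\geq1$, and let $\K^{\mathrm{fr}}(T_j)$ be the $p$-completed group completion of the groupoid of finite free $T_j$-sets. Passing from a $T_j$-set to its subset of points with trivial stabilizer is a symmetric monoidal functor of groupoids, compatible with $\Aut(T)$. It also commutes with restriction from $T_{j+1}$ to $T_j$, because every nontrivial subgroup of $T_{j+1}$ meets $T_1$ nontrivially. By Lemma \ref{lem:approx} and Theorem \ref{thm:segal}, we obtain equivariant maps
\[
\bS^{cT}\longrightarrow\bS^{BT}\simeq\lim_j\K(T_j)\longrightarrow\lim_j\K^{\mathrm{fr}}(T_j).
\]
Forgetting the action and using Lemma \ref{lem:approx} again, the composite is the limit of the maps $\bS_{hT_j}\to\K(T_j)\to\K^{\mathrm{fr}}(T_j)$. Each of these is an equivalence. So the composite is an equivalence, and its inverse yields $r$.
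\end{proof}

\begin{prop}\label{prop:torus}
The map $D\theta_T\colon\bS\to D\bS^{cT}$ has an $\Aut(T)$-equivariant retraction.
\end{prop}

\begin{proof}
The group $BT\rtimes\Aut(T)$ acts on the space $BT$, and so on its dualizing spectrum and on the norm. Since $BT$ acts freely and transitively on itself, there is an equivariant equivalence $\bS^{cT}\simeq S_T\otimes\bS[BT]$. Here $S_T$ is the fiber of the dualizing spectrum at the base point, an $n$-sphere with an action of $\Aut(T)$. Let $\pi\colon\bS^{cT}\to S_T$ be the projection.

The transfer $\theta_T$ is adjoint to an $\Aut(T)$-equivariant map $a\colon S_T\to\bS^{BT}$, and $D\theta_T=S_T^{-1}\otimes a$. So it suffices to show that the equivariant map $\pi ra\colon S_T\to S_T$ is an equivalence. This can be checked after forgetting the action.

Let $b\colon S_T\to\bS^{BT}$ be the restriction of the norm to the base point of $\bS[BT]$, so that $\pi rb\simeq\mathrm{id}$. The norm is adjoint to a map
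\[
S_T\otimes\bS[BT\times BT]\longrightarrow\bS
\]
which is invariant under simultaneous translation. It therefore factors through the difference map $BT\times BT\to BT$. Its restrictions to the two axes are $a$ and $b$, so $a$ and $b$ differ by the action of $-1\in\Aut(T)$ on $\bS^{BT}$. Since $\pi r$ is equivariant, $\pi ra$ is homotopic to the action of $-1$ on $S_T$.
\end{proof}

\subsection{The general case}\label{sub:unitary}

\begin{thm}\label{thm:transfer}
For every compact Lie group $G$, the transfer $\theta_G$ is dually split.
\end{thm}

\begin{proof}
Choose an embedding $G\subset U=U(n)$. Let $T\subset U$ be the diagonal torus and $N=T\rtimes\Sigma_n$ its normalizer. We construct a dually split map $\psi$ such that $\psi$ factors through $\theta_N$, the map $\theta_N$ factors through $\theta_U$, and $\theta_U$ factors through $\theta_G$. The last factorization is Lemma \ref{lem:change}.

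\emph{From $N$ to $U$.} The Becker--Gottlieb transfer is a $U$-equivariant map $t\colon\bS\to\bS[U/N]$ of degree $\chi(U/N)=1$. As $U/N$ is connected, $t$ is nonequivariantly homotopic to the inclusion of the base point. By Lemma \ref{lem:change}, $\theta_N$ is therefore the composite
\[
(\bS^{U/N})^{cU}\longrightarrow(\bS^{U/N})^{hU}\longrightarrow\bS^{U/N}\xrightarrow{\ Dt\ }\bS.
\]
Since $Dt$ is equivariant, this composite is $\theta_U\circ(Dt)^{cU}$.

\emph{From $T$ to $N$.} For $Y\in\Sp^{BN}$, the norms for $T$ and $\Sigma_n$ give a natural map
\[
(Y^{cT})_{h\Sigma_n}\longrightarrow(Y^{hT})_{h\Sigma_n}\longrightarrow(Y^{hT})^{h\Sigma_n}=Y^{hN}.
\]
Its source preserves colimits in $Y$, so it factors through $Y^{cN}$. Take $Y=\bS$ and evaluate at the base point. The resulting map $\psi\colon(\bS^{cT})_{h\Sigma_n}\to\bS$ factors through $\theta_N$. Evaluation $\bS^{BT}\to\bS$ is $\Sigma_n$-equivariant, so naturality of the norm gives $\psi\simeq\theta_{\Sigma_n}\circ(\theta_T)_{h\Sigma_n}$. Thus $D\psi$ is the composite
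\[
\bS\xrightarrow{\ D\theta_{\Sigma_n}\ }\bS^{h\Sigma_n}\xrightarrow{\ (D\theta_T)^{h\Sigma_n}\ }(D\bS^{cT})^{h\Sigma_n}.
\]
The first map has a retraction by Corollary \ref{cor:segal}, and the second by Proposition \ref{prop:torus}.
\end{proof}

\section{Affineness}\label{sec:affine}

We now prove Theorem A. Throughout this section $G$ is a compact Lie group such that $\pi_0G$ is a $p$-group, and $R=\bS^{BG}$. We first record two consequences of the previous section.

\begin{prop}\label{prop:Q}
The ring $Q=\bS^{tG}\otimes_R\bS$ is negligible.
\end{prop}

\begin{proof}
The composite $\bS^{cG}\to R\to\bS\to Q$ agrees with $\bS^{cG}\to R\to\bS^{tG}\to Q$, so it is null. Apply Theorem \ref{thm:transfer} and Lemma \ref{lem:ring}.
\end{proof}

\begin{lem}\label{lem:unipotent}
Let $Z\in\Sp^{BG}$. If $Z_{hG}$ is negligible, then so is the underlying spectrum of $Z$.
\end{lem}

\begin{proof}
Let $\mathcal V\subset\Sp^{BG}$ consist of those $V$ with $\hom(Z,V)^{hG}\simeq0$. This is a thick subcategory which is closed under limits. By hypothesis it contains every local spectrum with trivial action. Since $\bS[G]\simeq\Sigma^{\dim G}\bS^G$, we have $\hom(Z,\bS[G])^{hG}\simeq\Sigma^{\dim G}DZ$. As $DZ$ is $p$-complete, it suffices to show that $V_0=\bS[G]/p$ lies in $\mathcal V$.

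Let $E(V)$ denote $V_{hG}$ with trivial action, and let $\bar E$ be the fiber of the unit $\mathrm{id}\to E$. Consider the tower $\{\bar E^nV\}_n$ whose transition maps are obtained by applying $\bar E^n$ to $\bar EV\to V$. For $V=V_0$, the cofiber of each transition map lies in the thick subcategory generated by the objects
\[
E^{m+1}V_0\simeq\bS[BG^m]/p,\qquad m\geq0.
\]
These have trivial action and are local by Proposition \ref{prop:local}. So the cofiber of $\bar E^nV_0\to V_0$ lies in $\mathcal V$ for each $n$. It remains to show that $\lim_n\bar E^nV_0\simeq0$.

If $V$ has trivial action, then $V\to EV$ has a retraction, so all the transition maps of $\{\bar E^nV\}_n$ are null. The homotopy groups of $V_0$ are finite $p$-groups and $\pi_0G$ is a $p$-group. So $\tau_{\leq i}V_0$ is a finite extension of shifts of $\F_p$ with trivial action, and the tower $\{\pi_i\bar E^n\tau_{\leq i}V_0\}_n$ is pro-zero. Finally, $\bar E$ is exact and preserves connective objects, so this tower agrees with $\{\pi_i\bar E^nV_0\}_n$.
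\end{proof}

\begin{proof}[Proof of Theorem A]
The functor $(-)^{hG}\colon\Sp^{BG}\to\Mod_R$ has a left adjoint $F$, and the underlying spectrum of $FM$ is $M\otimes_R\bS$. We must show that the counit $F(Y^{hG})\to Y$ is a cohomotopy equivalence on underlying spectra.

The spectrum $Y^{tG}\otimes_R\bS$ is a $Q$-module, so it is negligible by Proposition \ref{prop:Q}. It therefore suffices to treat the composite $F(Y^{cG})\to F(Y^{hG})\to Y$. Its source and target preserve colimits in $Y$, so we may assume that $Y$ is the generator $\bS^G$. In that case $Y^{cG}\simeq Y^{hG}\simeq\bS$. Let $Z$ be the cofiber of the counit $F\bS\to\bS^G$.

For any $R$-module $M$, the maps $M\to(FM)^{hG}$ and $M\otimes_R\bS^{tG}\to(FM)^{tG}$ induce a map on fibers
\[
M\otimes_R\bS^{cG}\longrightarrow(FM)^{cG}.
\]
This is an equivalence, since both sides preserve colimits and they agree for $M=R$. Take $M=\bS$. By the triangle identity, the map $(F\bS)^{cG}\to(\bS^G)^{cG}\simeq\bS$ is then identified with $\bS\otimes_R\bS^{cG}\to\bS\otimes_RR$. Hence
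\[
(S^{\mathfrak g}\otimes Z)_{hG}=Z^{cG}\simeq Q.
\]
By Proposition \ref{prop:Q} and Lemma \ref{lem:unipotent}, the spectrum $S^{\mathfrak g}\otimes Z$ is negligible, and hence so is $Z$. This proves the first claim.

If the underlying spectrum of $Y'$ is local, for instance finite, it follows that
\[
\hom(Y,Y')^{hG}\simeq\hom(F(Y^{hG}),Y')^{hG}\simeq\hom_R(Y^{hG},Y'^{hG}).
\]
Taking $Y=Y'=\bS^G$ gives $\End_R(\bS)\simeq\bS[G]$.
\end{proof}

\section{Spaces of ring maps}\label{sec:model}

In \S\ref{sub:points} we express a space of ring maps in terms of the duals of tensor powers, and put Mandell's theorem in that form. In \S\ref{sub:B} we combine this with Theorem A to prove Theorem B.

\subsection{Points of lax coalgebras}\label{sub:points}
Give the category $\Fin$ of finite sets the disjoint union, and give $\cA=\Fun(\Fin^{\op},\Sp)$ the Day convolution. A commutative algebra in $\cA$ is a lax symmetric monoidal functor $\Fin^{\op}\to\Sp$. We call it a \emph{lax coalgebra}, since a coalgebra $C$ gives the example $S\mapsto C^{\otimes S}$.

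Let $A\in\CAlg(\cA)$ be represented by a one-element set. It is the constant functor with value $\bS$, and $A^{\otimes S}$ is represented by $S$.

\begin{defn}
The \emph{space of points} of a lax coalgebra $M$ is $\Pt(M)=\Map_{\CAlg(\cA)}(A,M)$.
\end{defn}

The symmetric monoidal category $\Fin$ is freely generated by a commutative algebra. So an $\E_\infty$-ring $R$ determines a colimit preserving symmetric monoidal functor $\cA\to\Sp$ which sends $A$ to $R$. Its right adjoint sends an $\E_\infty$-ring $B$ to the lax coalgebra $S\mapsto\hom(R^{\otimes S},B)$. By adjunction,
\begin{equation}\label{eq:points}
\Map_{\CAlg}(R,B)\simeq\Pt\big(\hom(R^{\otimes\bullet},B)\big).
\end{equation}
The same holds for $\kappa$-algebras, with tensor products and maps taken over $\kappa$.

\begin{cor}\label{cor:invariance}
If a map of $\E_\infty$-rings $R\to R'$ is a cohomotopy equivalence, then $\Map_{\CAlg}(R',k)\simeq\Map_{\CAlg}(R,k)$.
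\end{cor}

\begin{proof}
Each map $R^{\otimes S}\to R'^{\otimes S}$ is a cohomotopy equivalence, and $k$ is local by Lemma \ref{lem:witt}. Apply \eqref{eq:points}.
\end{proof}

For a space $Z$ and an $\E_\infty$-ring $B$, let $B[Z^\bullet]$ be the lax coalgebra $S\mapsto B\otimes\bS[Z^S]$. There is a natural map $Z\to\Pt(B[Z^\bullet])$. The next proposition is a form of Mandell's theorem. The deformation argument is the one in \cite[\S7.1]{Yuan}; compare \cite{Riedel}.

\begin{prop}\label{prop:points}
Let $Z$ be a space whose mod $p$ homology is finite in each degree. Then $\Pt(\Sbar[Z^\bullet])\simeq Z^\wedge_p$, compatibly with the maps from $Z$, and $\Pt(\bS[Z^\bullet])\simeq\cL(Z^\wedge_p)$.
\end{prop}

\begin{proof}
Let $B$ be a connective $\E_\infty$-algebra over $\kappa$ with finite dimensional homotopy groups and $\pi_0B=\kappa$. By the finiteness assumptions, evaluation gives an equivalence $B[Z^\bullet]\simeq\hom_\kappa((\kappa^Z)^{\otimes\bullet},B)$. So $\Pt(B[Z^\bullet])\simeq\Map_{\CAlg_\kappa}(\kappa^Z,B)$. The cotangent complex of $\kappa^Z$ over $\kappa$ vanishes \cite[Proposition 7.6]{Yuan}. By induction on the Postnikov tower of $B$, the map $B\to\kappa$ therefore induces an equivalence $\Pt(B[Z^\bullet])\simeq\Pt(\kappa[Z^\bullet])$.

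Apply this to $B^s=k\otimes\F_p^{\otimes s+1}$. The Adams resolution converges for connective $p$-complete spectra, so $k[Z^\bullet]\simeq\lim_{s\in\Delta}B^s[Z^\bullet]$. Since $\Pt$ preserves limits, we find
\[
\Pt(k[Z^\bullet])\simeq\Pt(\kappa[Z^\bullet])\simeq\Map_{\CAlg_\kappa}(\kappa^Z,\kappa).
\]
To identify the last space, we may assume that $Z$ is connected. The Bousfield--Kan resolution of $Z$ consists of connected products of Eilenberg--MacLane spaces, of finite type. On cochains it gives a simplicial algebra with colimit $\kappa^Z$. Applying Theorem \ref{thm:mandell} to each term and totalizing gives the result.
\end{proof}

\subsection{Proof of Theorem B}\label{sub:B}
For a space $X$, write $\cP(X)=\Map_{\CAlg_{\Sbar}}(\Sbar^X,\Sbar)$. If $X$ has finite total mod $p$ homology, then $\bS[X]$ is finite. In that case \eqref{eq:points} and Proposition \ref{prop:points} give
\begin{equation}\label{eq:finite}
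\cP(X)\simeq\Pt(\Sbar[X^\bullet])\simeq X^\wedge_p.
\end{equation}

\begin{prop}\label{prop:fiber}
Let $B=BU(n)^\wedge_p$, and let $F\to X\to B$ be any fiber sequence. Then $\cP(F)$ is the fiber of $\cP(X)\to\cP(B)$ over the image of the base point of $B$.
\end{prop}

\begin{proof}
Put $U=U(n)$ and $R=\bS^{BU}$. The fiber of $BU\to B$ is $\F_p$-acyclic. So pulling back along this map does not change cochains, and $\Sbar^X\simeq(\Sbar^F)^{hU}$. By Theorem A, the ring maps
\[
\Sbar^X\otimes_R\bS\to\Sbar^F\qquad\text{and}\qquad\Sbar^B\otimes_R\bS\to\Sbar
\]
are cohomotopy equivalences. Hence so is
\[
\Sbar^X\otimes_{\Sbar^B}\Sbar\simeq(\Sbar^X\otimes_R\bS)\otimes_{\Sbar^B\otimes_R\bS}\Sbar\longrightarrow\Sbar^F\otimes_{\Sbar}\Sbar\simeq\Sbar^F.
\]
The fiber in question is the space of $\Sbar$-algebra maps from the source of this map to $\Sbar$. We conclude by Corollary \ref{cor:invariance}.
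\end{proof}

\begin{proof}[Proof of Theorem B]
First apply Proposition \ref{prop:fiber} to $\Omega B\to*\to B$. By \eqref{eq:finite}, we get $\Omega B\simeq\cP(\Omega B)\simeq\Omega\cP(B)$. So $B\to\cP(B)$ is an equivalence onto a component.

Now let $X\to B$ exhibit $X$ as normalizable, with fiber $F$. Since $B$ is simply connected, $F$ is connected and $p$-complete by the fiber lemma \cite[II.5.1]{BK}. So $F\simeq\cP(F)$ by \eqref{eq:finite}. By Proposition \ref{prop:fiber}, the space $X$ maps by an equivalence onto the preimage of the component $B\subset\cP(B)$. As $X$ is connected, this preimage is a component of $\cP(X)$.

Finally, let $Y$ be a pointed connected space. The space of augmented algebra maps $\Sbar^X\to\Sbar^Y$ is $\Map_*(Y,\cP(X))\simeq\Map_*(Y,X)$.
\end{proof}

\section{The Burnside ring spectrum}\label{sec:finite}

Let $G$ be a finite group. We prove Theorem C by computing the lax coalgebra dual to $\K(G)$. It is much larger than a coalgebra of chains, because the duals of the tensor powers of $\K(G)$ involve all $p$-subgroups of products of Weyl groups. In \S\ref{sub:dual} we describe it combinatorially. In \S\ref{sub:split} we show that the excess contributes no points.

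\subsection{The dual of the Burnside ring spectrum}\label{sub:dual}
For a finite set $S$, let $\mathcal M(S)$ be the groupoid of functors $(\Fin_G)^S\to\Fin$ which preserve finite coproducts in each variable. The Cartesian products on $\Fin_G$ and $\Fin$ make $\mathcal M$ a lax symmetric monoidal functor on $\Fin^{\op}$. Explicitly, a map $f\colon S\to S'$ sends $h\in\mathcal M(S')$ to the functor $(T_s)\mapsto h\big((\prod_{f(s)=s'}T_s)_{s'}\big)$.

Group completion is a lax symmetric monoidal functor from categories with finite coproducts to spectra \cite[\S8]{GGN}. So we obtain a map of lax coalgebras
\begin{equation}\label{eq:M}
k[\mathcal M(\bullet)]\longrightarrow\hom(\K(G)^{\otimes\bullet},k).
\end{equation}

\begin{cnstr}
Let $O=(O_s)_{s\in S}$ be a tuple of transitive $G$-sets, and put $\Aut(O)=\prod_s\Aut_G(O_s)$. For a $p$-subgroup $K\subset\Aut(O)$, define $h_{O,K}\in\mathcal M(S)$ by
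\[
h_{O,K}\big((T_s)_{s\in S}\big)=\Big(\prod_{s\in S}\Hom_G(O_s,T_s)\Big)\Big/K.
\]
Let $\X(S)\subset\mathcal M(S)$ be the full subgroupoid of functors isomorphic to some $h_{O,K}$.

A map $f\colon S\to S'$ sends $h_{O,K}$ to $h_{f^*O,f^*K}$, where $f^*K$ is the image of $K$ in $\Aut(f^*O)$. The product of $h_{O,K}$ and $h_{O',K'}$ is $h_{(O,O'),K\times K'}$. So $\X$ is a lax symmetric monoidal subfunctor of $\mathcal M$, and $\X(\emptyset)\simeq*$.
\end{cnstr}

By the Yoneda lemma, the maps $h_{O,K}\to h$ are the $K$-fixed points of $h(O)$. Every endomorphism of a transitive finite $G$-set is invertible. It follows that $h_{O,K}$ determines $O$ up to isomorphism. It also follows that $h\mapsto h(O)$ identifies the part $\X_O\subset\X(S)$ with a given $O$ with the groupoid of transitive $\Aut(O)$-sets whose stabilizers are $p$-groups.

\begin{prop}\label{prop:dual}
The map \eqref{eq:M} restricts to an equivalence $k[\X(\bullet)]\simeq\hom(\K(G)^{\otimes\bullet},k)$.
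\end{prop}

\begin{proof}
We have $\K(G)^{\otimes S}\simeq\bigoplus_T\bS[B\Aut(T)]$, where $T$ ranges over the isomorphism classes of $S$-tuples of transitive $G$-sets. By Theorem \ref{thm:segal} and Lemma \ref{lem:witt}, it suffices to treat $k=\bS$. The map is then a finite matrix
\[
\bigoplus_O\bS[\X_O]\longrightarrow\bigoplus_T\bS^{B\Aut(T)},
\]
whose $(O,T)$ entry is induced by sending $h$ to the finite $\Aut(T)$-set $h(T)$. The set $h_{O,K}(T)$ is empty unless each $T_s$ is a quotient of $O_s$. So the matrix is triangular. Its diagonal entries are the equivalences of Theorem \ref{thm:segal}.
\end{proof}

\subsection{Splitting off the points}\label{sub:split}
Attach to $h_{O,K}$ the function $S\to\{0,1\}$ which takes the value $0$ at $s$ if and only if $K$ acts trivially on $O_s$. This defines a map from $\X$ to the lax symmetric monoidal functor $S\mapsto\{0,1\}^S$. For $i=0,1$, let $\X_i\subset\X$ be the preimage of the constant functions with value $i$.

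\begin{lem}\label{lem:split}
The map $\Pt(k[\X_0])\sqcup\Pt(k[\X_1])\to\Pt(k[\X])$ is an equivalence.
\end{lem}

\begin{proof}
Let $\cA_2=\Fun((\Fin\times\Fin)^{\op},\Sp)$ with the Day convolution, and let $A_0,A_1\in\CAlg(\cA_2)$ be represented by $(*,\emptyset)$ and $(\emptyset,*)$. Left Kan extension along disjoint union is a symmetric monoidal functor $u\colon\cA_2\to\cA$ with $uA_i\simeq A$. It is given by
\[
(uM)(S)=\bigoplus_{S=S_0\sqcup S_1}M(S_0,S_1).
\]
We have $\Fin\times\Fin\simeq\Fin_{/\{0,1\}}$. So the map from $\X$ to $\{0,1\}^{\bullet}$ exhibits $k[\X]$ as $uM$ for an algebra $M\in\CAlg(\cA_2)$, with $M(-,\emptyset)=k[\X_0]$ and $M(\emptyset,-)=k[\X_1]$.

Let $\Pi\colon\cA\to\cA_2$ be the colimit preserving symmetric monoidal functor which sends $A$ to $A_0\times A_1$. The diagonal $A\to A\times A\simeq u\Pi A$ defines a symmetric monoidal transformation $\mathrm{id}\to u\Pi$. This is the unit of an adjunction. Indeed, it suffices to check this on the generators $A^{\otimes S}$. The object $\Pi(A^{\otimes S})$ is the sum of the functors represented by the pairs $(S_0,S_1)$ with $S=S_0\sqcup S_1$, so the claim is the displayed formula for $u$. The adjunction passes to commutative algebras, and we obtain
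\[
\Pt(k[\X])\simeq\Map_{\CAlg(\cA_2)}(A_0\times A_1,M).
\]
The algebras $A_0$ and $A_1$ are the localizations of $A_0\times A_1$ at complementary idempotents. The ring $\pi_0M(\emptyset,\emptyset)=\pi_0k$ is a domain, so any map to $M$ sends exactly one of these idempotents to $1$. The mapping space is therefore $\Map(A_0,M)\sqcup\Map(A_1,M)$. Finally, $\Map(A_i,M)\simeq\Pt(k[\X_i])$ by restriction to the $i$th copy of $\Fin$.
\end{proof}

\begin{lem}\label{lem:empty}
The space $\Pt(k[\X_1])$ is empty.
\end{lem}

\begin{proof}
Let $\Lambda=\pi_0k$. A point determines classes $t_S\in\Lambda[\pi_0\X_1(S)]$ which are natural and multiplicative in $S$, with $t_\emptyset=1$. Let $t$ be the class for a one-element set. For a two-element set we obtain the equation $\Delta t=t\times t$, where $\Delta$ is induced by the fold map.

The class $t\times t$ is supported on functors $h_{O,K}$ for which $K$ is a product of subgroups of the two factors. The class $\Delta t$ is supported on those for which $K$ is a nontrivial diagonal subgroup. Such a subgroup meets each factor trivially, so it is not conjugate to a product. Hence $\Delta t=0$. Since $\Delta$ has a retraction, $t=0$. But $t$ maps to $t_\emptyset=1$, which is a contradiction.
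\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cO\simeq\coprod_{(H)}BW_GH$ be the groupoid of functors $\Hom_G(O,-)$ with $O$ transitive. Then $\X_0(S)\simeq\cO^S$. Combining \eqref{eq:points}, Proposition \ref{prop:dual}, and Lemmas \ref{lem:split} and \ref{lem:empty}, we get
\[
\Map_{\CAlg}(\K(G),k)\simeq\Pt(k[\cO^\bullet]).
\]
By Proposition \ref{prop:points}, this is $\coprod_{(H)}(BW_GH)^\wedge_p$ for $k=\Sbar$, and its free loop space for $k=\bS$. On $\pi_0$, the maps indexed by $H$ send $T$ to $|\Hom_G(G/H,T)|=|T^H|$. By Theorem \ref{thm:segal}, the space $\Map_{\CAlg}(\bS^{BG},k)$ is the union of the components for which $H$ is a $p$-group.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $G$ and $H$ be finite groups. Then $\bS^{BG}\simeq\bS^{BH}$ as $\E_\infty$-rings if and only if $BG^\wedge_p\simeq BH^\wedge_p$.
\end{cor}

\begin{proof}
The homotopy type of the $p$-completed classifying space of a finite group determines its Sylow $p$-subgroup \cite{BLO}. For a $p$-subgroup $P\neq1$, the group $W_GP$ has a smaller Sylow $p$-subgroup than $G$. So $BG^\wedge_p$ is the unique component of $\Map_{\CAlg}(\bS^{BG},\Sbar)$ whose Sylow subgroup is largest. The converse is clear.
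\end{proof}

\begin{cor}\label{cor:integral}
Let $\bS_\Z$ denote the uncompleted sphere spectrum. For a finite group $G$, the space of $\E_\infty$-ring maps $\bS_\Z^{BG}\to\bS_\Z$ is $\prod_\ell\cL(BG^\wedge_\ell)$, where $\ell$ ranges over all primes. For nilpotent $G$ this is $\cL BG$.
\end{cor}

\begin{proof}
Put $R=\bS_\Z^{BG}$. Since $BG$ is rationally acyclic, Theorem \ref{thm:segal} shows that $R$ is connective, and that $\Q\otimes\pi_0R$ is a product of $\Q$ with copies of various fields $\Q_\ell$. So the only ring map $R\to\Q$ is the augmentation, and the space of maps from $R$ to any discrete ring is discrete. By the arithmetic square for $\bS_\Z$, the space we want is the union of those components of $\prod_\ell\Map(R^\wedge_\ell,\bS^\wedge_\ell)$ which induce the augmentation on $\pi_0$. By Theorem C, these are the components with $P=1$ at each prime.
\end{proof}

\subsection{Further extensions and questions}
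We close with two problems that our methods leave open.

1. A normalizable space has Noetherian mod $p$ cohomology, while $K(\Z/p,2)$ does not. We used the map to $BU(n)^\wedge_p$ in order to reduce to the Segal conjecture for finite groups.

\begin{qst}
Does Theorem B hold for every connected $p$-complete space with Noetherian mod $p$ cohomology?
\end{qst}

2. For a compact Lie group of positive dimension, Theorem B identifies a single component of the space of ring maps. A description of the others should involve the space of closed subgroups of $G$, since infinitely many subgroups contribute to $\bS^{BG}$.

\begin{qst}
What is $\cP(BS^1)$? Does the $\E_\infty$-ring $\bS^{BG}$ determine $BG^\wedge_p$, without its augmentation, for every compact Lie group $G$?
\end{qst}

\end{document}
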